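\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\MF}{MF}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
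\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Dsg}{\mathrm D_{\mathrm{sg}}}
\newcommand{\Knum}{\mathrm K_{\mathrm{num}}}
\newcommand{\id}{\operatorname{id}}

\title[A short construction of Gepner stability conditions]{A short construction of Gepner stability conditions on Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Kuznetsov component of a smooth Fano
hypersurface of degree at least three has a stability condition of Gepner
type, with mass-Hom bounds and full numerical support. The result is due to Wu
in degrees three, four and six, and to Aravena, Liu and Tevelev in all degrees.
Our proof rests on a gluing principle. Stability conditions on the two
components of a semiorthogonal decomposition have a unique common extension
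whenever morphisms between the components raise phases by at least a fixed
positive amount, however small.
\end{abstract}

\maketitle

\section{Introduction}

The Kuznetsov component of a Fano hypersurface of degree $d$ has an
autoequivalence whose $d$-th power is the shift $[2]$. A Bridgeland stability
condition is of Gepner type if this autoequivalence acts on it by raising all
phases by $2/d$. Such stability conditions were recently shown to exist. The
purpose of this paper is to give a simpler proof.

\subsection{Background and motivations}

Toda conjectured that categories of graded matrix factorizations carry
stability conditions of Gepner type \cite{Toda}. The case of one variable goes
back to Takahashi \cite{Takahashi}. Several cases of low dimension were settled
in \cite{Toda,TodaOK}, and the preprint \cite{OpenAI} treats quintic
threefolds.

Two recent papers work in arbitrary dimension. Both construct a stability
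condition for a Fermat polynomial with its finest grading. They then pass to an
equivariant category to recover the usual grading, and restrict to the given
hypersurface one hyperplane at a time. Wu \cite{Wu} obtains the Fermat case from
stability conditions on products of elliptic curves, which confines the degree
to $3$, $4$ or $6$. Aravena, Liu and Tevelev \cite{ALT} reach every degree. They
add one variable at a time, by tensoring a dg category with the alternating
$A_{d-1}$ quiver, and obtain the symmetry from reflection functors.

Our approach goes through the gluing of stability conditions. This was
introduced by Collins and Polishchuk \cite{CP}, and its support property was
studied in \cite{HJR,EH}. In those constructions there must be no morphisms of
degree $\leq0$ between the hearts of the two components. The decompositions that
arise from $u^d$ provide a phase gap of only $1/d$, so we need a gluing statement
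that works for small gaps. Deformations of glued conditions on categories of
morphisms were considered in \cite{Kawatani}. Stability conditions on $A_n$
quivers with coefficients in a category are part of the conjectural picture of
\cite{HKS}.

\subsection{Main results}

We work over $\C$. Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree
$d\leq n+1$, and put
\[
 \Ku(X)=\langle\OO_X,\OO_X(1),\ldots,\OO_X(n+1-d)\rangle^\perp\subset\Db(X).
\]
The rotation functor $R_X$ of $\Ku(X)$ is the tensor product with $\OO_X(1)$
followed by left mutation through $\OO_X$.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{n+1}$ be a smooth Fano hypersurface of degree $d\geq3$. Then
$\Ku(X)$ has a numerical stability condition $\sigma_X=(\cP_X,Z_X)$ with
$R_X\sigma_X=\sigma_X\cdot\frac2d$, that is,
\[
 R_X\bigl(\cP_X(\phi)\bigr)=\cP_X\Bigl(\phi+\frac2d\Bigr),\qquad
 Z_X(R_XE)=e^{2\pi\ii/d}Z_X(E).
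\]
It has mass-Hom bounds, it satisfies the support property on the full group
$\Knum(\Ku(X))$, and
\[
 \gldim(\sigma_X)=\frac{(n+2)(d-2)}d.
\]
\end{theorem}

For $d\in\{3,4,6\}$ this contains the main theorem \cite[Theorem~1.1]{Wu}. For
general $d$ the existence statement is due to \cite{ALT}. Our contribution is the
proof. We do not revisit the other results of those papers, such as the theorems
of \cite{Wu} on intersections of quadrics and on connected components.

The key step is the following statement. A stability condition on $\D$
\emph{extends} one on a triangulated subcategory if the central charges agree
there and semistable objects of the subcategory remain semistable, with the same
phase.

\begin{theorem}\label{thm:gluing}
Let $\D=\langle\A,\B\rangle$ be a semiorthogonal decomposition, with $K_0(\A)$
and $K_0(\B)$ free of finite rank. Let $\sigma_\A=(\cP_\A,Z_\A)$ and
$\sigma_\B=(\cP_\B,Z_\B)$ be stability conditions with support on these groups.
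Suppose that, for some $0<\delta\leq1$,
\begin{equation}\label{eq:gap}
 \Hom\bigl(\cP_\A(\alpha),\cP_\B(\beta)\bigr)=0
 \qquad\text{whenever }\beta<\alpha+\delta.
\end{equation}
Then exactly one pre-stability condition on $\D$ extends both $\sigma_\A$ and
$\sigma_\B$, and it has support on $K_0(\D)$. If $E$ is semistable of phase
$\phi$ for it, then the components of $E$ satisfy
\begin{equation}\label{eq:components}
 E_\A\in\cP_\A([\phi,\phi+1-\delta]),\qquad
 E_\B\in\cP_\B([\phi-1+\delta,\phi]).
\end{equation}
\end{theorem}

\subsection{Strategy of proof}

To prove Theorem~\ref{thm:gluing}, we rotate $\sigma_\A$ and $\sigma_\B$ in
opposite directions until the gap equals one. Gluing then amounts to sorting two
lists of Harder--Narasimhan factors. Each rotation is through less than a right
angle. Hence the rotated charge $Z_0$ and the desired charge $Z_1$ satisfy
$\operatorname{Re}(Z_1\overline{Z_0})>0$ on semistable objects. This quadratic
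inequality lets the deformation theorem carry us from $Z_0$ to $Z_1$ along a
straight line.

Adding a term $u^d$ to a Fermat polynomial gives a category with decompositions
$\langle\T_{k-1},\T_k\rangle$ for all $k\in\Z$, where each $\T_k$ is a sum of
copies of the previous category. Theorem~\ref{thm:gluing} applies with
$\delta=1/d$, and one exact triangle shows that the result does not depend on
$k$. The grading shifts permute the $\T_k$, so the Gepner symmetry follows from
uniqueness. Finally, a single pair of adjoint functors takes us from the finely
graded Fermat category to $\Ku(X)$.

Two ideas in this plan come from the earlier proofs. The reduction to a Fermat
polynomial through sums of powers is from \cite{Wu,ALT}. Adding one variable at a
time, with sines as weights, is from \cite{ALT}. Our pair $\T_{k-1},\T_k$
corresponds to the two kinds of vertices of their quiver, and changing $k$
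corresponds to their reflections.

The simplifications are as follows.
\begin{enumerate}
\item Existence, support, symmetry and mass-Hom bounds in the Fermat case all
come from Theorem~\ref{thm:gluing} and the lemma used to prove it. We need no
result about stability on elliptic curves or their products. We also form no
tensor products of dg categories, construct no reflection functors and tilt no
hearts.
\item The grading is coarsened and all superfluous variables are removed in one
step. This eliminates equivariant categories, coherent group actions and the
chain of intermediate hypersurfaces.
\item The argument takes place in ordinary triangulated categories, without
enhancements or Ind-completions.
\end{enumerate}
The outside inputs are the deformation theorem, representability of
cohomological functors on $\Db(X)$, and standard facts on slicings and matrix
factorizations. They are stated in Section~\ref{sec:prelim}. Our comparison with
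\cite{ALT} is based on the plan and the tools set out in Sections~1 and~2 of its
version dated 1 November 2026. We claim no priority for the quiver case of
Theorem~\ref{thm:gluing}.

\subsection*{Contents}
Section~\ref{sec:prelim} fixes notation and lists the results we quote.
Section~\ref{sec:inducing} transfers stability along an adjunction, and
Section~\ref{sec:gluing} proves Theorem~\ref{thm:gluing}.
Section~\ref{sec:fermat} treats Fermat polynomials.
Section~\ref{sec:hypersurfaces} deduces Theorem~\ref{thm:main}.

\subsection*{AI disclosure}
This paper was written by an AI system and has not been refereed.

\section{Preliminaries}\label{sec:prelim}

Categories are $\C$-linear and triangulated. We write
\[
 h(A,E)=\sum_{j\in\Z}\dim_\C\Hom(A,E[j]),
\]
and call a category \emph{proper} if $h$ is always finite. A set of objects
\emph{classically generates} a category if no smaller thick subcategory contains
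it. In a semiorthogonal decomposition $\D=\langle\A,\B\rangle$ we have
$\Hom(\B,\A)=0$, and every object sits in a triangle $E_\B\to E\to E_\A$ whose
outer terms are exact functors of $E$.

\subsection{Bridgeland stability conditions}

A \emph{pre-stability condition} $\sigma=(\cP,Z)$ on $\D$ consists of a slicing
$\cP$ and a homomorphism $Z\colon K_0(\D)\to\C$ such that
$Z(E)\in\R_{>0}e^{\pi\ii\phi}$ for $0\neq E\in\cP(\phi)$; see \cite{Bridgeland}.
It is a \emph{stability condition with support on} a finite-rank free quotient
$\Lambda$ of $K_0(\D)$ if $Z$ factors through $\Lambda$ and
$\|E\|\leq C|Z(E)|$ for all semistable $E$. Here $\|\cdot\|$ is a norm on
$\Lambda_\R$ and $C$ is a constant. Cutting the Harder--Narasimhan (HN)
filtration at $\phi$ gives a triangle $E_{\geq\phi}\to E\to E_{<\phi}$. The
\emph{global dimension} $\gldim(\sigma)$ is the supremum of $\psi-\phi$ over all
pairs with $\Hom(\cP(\phi),\cP(\psi))\neq0$.

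We write $\dist$ for Bridgeland's generalized metric on slicings.

\begin{lemma}[{\cite[Lemmas~6.1 and~6.4]{Bridgeland}}]\label{lem:distance}
Two slicings satisfy $\dist(\cP,\cQ)\leq\eta$ if and only if
$\cQ(\phi)\subset\cP([\phi-\eta,\phi+\eta])$ for all $\phi$. Two pre-stability
conditions with the same central charge are equal if their slicings are at
distance less than one.
\end{lemma}

We use Bridgeland's deformation theorem in its usual effective form.

\begin{theorem}[{\cite[Proposition~A.5]{BMS}, \cite[Theorem~1.2]{Bayer}}]
\label{thm:deformation}
Let $(\cP_0,Z_0)$ be a stability condition with support on $\Lambda$. Let $Q$ be
a quadratic form on $\Lambda_\R$ that is nonnegative on its semistable objects.
Let $(Z_t)_{0\leq t\leq1}$ be a path in $\Hom(\Lambda,\C)$ such that $Q$ is
negative definite on $\ker Z_t\subset\Lambda_\R$ for every $t$. Then the path
lifts to stability conditions $(\cP_t,Z_t)$ with support on $\Lambda$, starting
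at $(\cP_0,Z_0)$, such that $t\mapsto\cP_t$ is continuous for $\dist$.
\end{theorem}

The \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over the HN factors of $E$.

\begin{definition}\label{def:mass-hom}
A pre-stability condition $\sigma$ has \emph{mass-Hom bounds} if for every
object $A$ there is a constant $C_A$ with $h(A,E)\leq C_Am_\sigma(E)$ for all
$E$.
\end{definition}

This implies the bound on $\dim\Hom(A,E)$ that is required in \cite{HLR,Wu}.

\begin{remark}\label{rem:mass-hom}
The function $h$ is invariant under shifts and subadditive on triangles in each
variable. So it suffices to test the inequality on semistable $E$, and the
objects $A$ that admit a constant $C_A$ form a thick subcategory.
\end{remark}

\subsection{Graded factorizations and Kuznetsov components}

Let $g\colon L\to\Z$ be a surjection of abelian groups with finite kernel. Let
$P$ be an $L$-graded polynomial ring whose variables have degrees in
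$g^{-1}(1)$, and let $W\in P$ be a nonconstant homogeneous element of degree
$c$. We denote by $\MF^L(W)$ the homotopy category of factorizations
\[
 E_0\xrightarrow{p_0}E_1\xrightarrow{p_1}E_0(c)
\]
of $W$ by graded free modules of finite rank. Twists are defined by
$E(l)_{l'}=E_{l+l'}$. The shift $[1]$ replaces $(p_0,p_1)$ by $(-p_1,-p_0(c))$,
so $[2]=(c)$. Taking the cokernel of $p_0$ gives an equivalence, compatible with
twists,
\begin{equation}\label{eq:cokernel}
 \MF^L(W)\simeq\Dsg^L\bigl(P/(W)\bigr).
\end{equation}
The right side is the bounded derived category of finitely generated graded
modules modulo perfect complexes. See \cite[Theorem~3.10]{Orlov}, and \cite{PV}
for general $L$. We recall the proof of the following well-known fact.

\begin{lemma}\label{lem:residue-field}
If the origin is the only critical point of $W$, then the twists $\C(l)$,
$l\in L$, of the residue field classically generate $\Dsg^L(P/(W))$.
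\end{lemma}

\begin{proof}
Differentiating the identities $p_1p_0=W$ and $p_0p_1=W$ shows that each partial
derivative of $W$ acts by zero on every object. Hence any complex $E$ is a
direct summand, in the singularity category, of its tensor product with the
Koszul complex of all the partial derivatives. The cohomology of this product is
killed by the Jacobian ideal, so it has finite length.
\end{proof}

Fix $d\geq3$. For $N\geq1$ put
\[
 F_N=u_1^d+\cdots+u_N^d,\qquad
 L_N=\Bigl(\bigoplus_{i=1}^N\Z e_i\Bigr)\Big/\langle de_i-de_j\rangle,\qquad
 \D_N=\MF^{L_N}(F_N),
\]
where $\deg u_i=e_i$ and $g(e_i)=1$. Let $\D_0$ be the bounded derived category
of finite-dimensional vector spaces. The tensor product of factorizations sends
$A\in\D_{N-1}$ and $M\in\MF^\Z(u_N^d)$ to an object $A\boxtimes M$ of $\D_N$. It
is exact in each variable. The twist $(e_i)$ acts on the factor $A$ if $i<N$,
and on the factor $M$ if $i=N$. The complex of morphisms between two such
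products is the tensor product of the complexes of morphisms between the
factors, so
\begin{equation}\label{eq:kunneth}
 \Hom^*(A\boxtimes M,A'\boxtimes M')\simeq\Hom^*(A,A')\otimes\Hom^*(M,M').
\end{equation}
Under \eqref{eq:cokernel}, the residue field corresponds, up to twist and shift,
to the Koszul factorization
\begin{equation}\label{eq:koszul}
 (u_1,u_1^{d-1})\boxtimes\cdots\boxtimes(u_N,u_N^{d-1});
\end{equation}
see \cite[Corollary~2.7]{Dyckerhoff}.

The link with geometry is Orlov's theorem.

\begin{theorem}[{\cite[Theorem~3.11]{Orlov}, \cite[Theorem~6.13]{BFK},
\cite[Theorem~3.8]{KST}}]\label{thm:orlov}
Let $X=\{W=0\}\subset\PP^{n+1}$ be a smooth Fano hypersurface of degree $d$.
There is an equivalence $\MF^\Z(W)\simeq\Ku(X)$ that takes the twist $(1)$ to
$R_X$. The Serre functor of $\MF^\Z(W)$ is $(d-n-2)[n]$.
\end{theorem}

A proper category $\cC$ is \emph{saturated} if every contravariant cohomological
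functor $H$ from $\cC$ to vector spaces with $\sum_j\dim H(E[j])<\infty$ for all
$E$ is representable. For $X$ smooth and projective, $\Db(X)$ is saturated
\cite[Theorem~1.1]{BVdB}. So is an admissible subcategory such as $\Ku(X)$:
compose $H$ with the left adjoint of the inclusion, represent the result, and
apply the right adjoint.

\section{Inducing stability along an adjunction}\label{sec:inducing}

This section gives a version of Polishchuk's method for inducing $t$-structures
\cite{Polishchuk}, which was applied to stability conditions in
\cite{MMS,Li,Wu}. The tower in the proof is the usual one for generating a
$t$-structure; compare \cite{AJS}. Saturatedness lets us take its limit without
enlarging the category.

\begin{proposition}\label{prop:inducing}
Let $U\colon\D\to\cC$ be an exact functor between proper categories, with right
adjoint $V$. Assume that $\cC$ is saturated and classically generated by
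$U(\D)$. Let $\sigma=(\cP,Z)$ be a pre-stability condition on $\D$ such that
\begin{equation}\label{eq:monad}
 VU\bigl(\cP(\phi)\bigr)\subset\cP(\geq\phi)\qquad\text{for all }\phi.
\end{equation}
Then $\cP_\cC(\phi)=\{E\mid VE\in\cP(\phi)\}$ and $Z_\cC=Z\circ V$ define a
pre-stability condition $\sigma_\cC$ on $\cC$. If $\sigma$ has mass-Hom bounds,
so does $\sigma_\cC$.
\end{proposition}

\begin{proof}
Since $U(\D)$ generates, adjunction shows that $VE=0$ implies $E=0$.

Fix $\phi\in\R$ and $E\in\cC$, and put $Y=(VE)_{<\phi}$. Starting from $E_0=E$,
form triangles
\[
 UN_i\longrightarrow E_i\longrightarrow E_{i+1},\qquad N_i=(VE_i)_{\geq\phi},
\]
in which the first arrow is adjoint to $N_i\to VE_i$. By \eqref{eq:monad}, both
$VUN_i$ and $VUN_i[1]$ lie in $\cP(\geq\phi)$. So $VE_i\to VE_{i+1}$ induces an
isomorphism on the truncations $(-)_{<\phi}$, and we obtain compatible
truncation maps $\tau_i\colon VE_i\to Y$.

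The map $N_i\to VE_i$ factors through $VUN_i$, so it becomes zero in
$VE_{i+1}$. Hence $VE_i\to VE_{i+1}$ equals $s_i\tau_i$ for some
$s_i\colon Y\to VE_{i+1}$. From $\tau_{i+1}s_i\tau_i=\tau_i$ and the universal
property of $\tau_i$ we get $\tau_{i+1}s_i=\id_Y$. It follows that the $\tau_i$
induce isomorphisms
\begin{equation}\label{eq:colimit}
 \varinjlim_i\Hom(UB,E_i)=\varinjlim_i\Hom(B,VE_i)
 \xrightarrow{\ \sim\ }\Hom(B,Y),
\end{equation}
naturally in $B\in\D$.

The functor $H=\varinjlim\Hom(-,E_i)$ is cohomological. By \eqref{eq:colimit}, it
satisfies the finiteness condition in the definition of saturatedness on
$U(\D)$, hence on all of $\cC$. Let $E''$ represent it. The natural map
$\Hom(-,E)\to H$ gives a morphism $E\to E''$, which we complete to a triangle
\[
 E'\longrightarrow E\longrightarrow E''.
\]
By \eqref{eq:colimit} and the Yoneda lemma, $V$ takes it to
$(VE)_{\geq\phi}\to VE\to(VE)_{<\phi}$. By induction on the number of factors,
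the HN filtration of $VE$ therefore lifts to a filtration of $E$.

Suppose next that $VE\in\cP(\geq\phi)$ and $VG\in\cP(<\phi)$. Then $Y=0$, so
$E''=0$ and $H=0$. In particular, the map $E\to E_i$ is zero for large $i$. On
the other hand, $\Hom(UN_i,G)=\Hom(N_i,VG)=0$ for all $i$, so every morphism
$E\to G$ factors through every $E_i$. Thus $\Hom(E,G)=0$.

This proves that $\sigma_\cC$ is a pre-stability condition, and that
$m_{\sigma_\cC}(E)=m_\sigma(VE)$. Since $h(UB,E)=h(B,VE)$, the last assertion
follows from Remark~\ref{rem:mass-hom}.
\end{proof}

\section{Gluing across a positive phase gap}\label{sec:gluing}

This section proves Theorem~\ref{thm:gluing}. We begin with a criterion for one
pre-stability condition to extend another, which will be used again in
Section~\ref{sec:fermat}. Its first step is similar in spirit to the restriction
criterion of \cite{BLMS}.

\begin{lemma}\label{lem:kernel}
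Let $f\colon\D\to\D'$ be an exact functor and $\cQ$ a slicing of $\D'$. Let
$\sigma=(\cP,Z)$ and $\sigma'=(\cP',Z')$ be pre-stability conditions on $\D$ and
on $\ker f$, respectively, with $Z'=Z$ on $\ker f$. Suppose that there are
$\kappa\in\R$ and $\eta<1$ such that, for all $\phi$,
\[
 f\bigl(\cP(\phi)\bigr)\subset\cQ([\phi+\kappa,\phi+\kappa+1]),\qquad
 \cP'(\phi)\subset\cP([\phi-\eta,\phi+\eta]).
\]
Then $\sigma$ extends $\sigma'$.
\end{lemma}

\begin{proof}
If $f(E)=0$, then $f(E_{<\phi})\simeq f(E_{\geq\phi})[1]$ for every $\phi$. The
left side lies in $\cQ(<\phi+\kappa+1)$ and the right side in
$\cQ(\geq\phi+\kappa+1)$, so both vanish. Thus the HN factors of $E$ lie in
$\ker f$, and $\sigma$ restricts to a pre-stability condition on $\ker f$. By
Lemma~\ref{lem:distance}, this restriction equals $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Put $\epsilon=(1-\delta)/2$, so that $0\leq\epsilon<1/2$. Define
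\begin{align*}
 \cP_0(\phi)&=\{E\in\D\mid E_\A\in\cP_\A(\phi+\epsilon),\
                           E_\B\in\cP_\B(\phi-\epsilon)\},\\
 Z_0(E)&=e^{-\pi\ii\epsilon}Z_\A(E_\A)+e^{\pi\ii\epsilon}Z_\B(E_\B),\\
 Z_1(E)&=Z_\A(E_\A)+Z_\B(E_\B).
\end{align*}

\emph{Step 1: $\cP_0$ is a slicing.}
For $A\in\A\cap\cP_0(\phi)$ and $B\in\B\cap\cP_0(\psi)$, condition
\eqref{eq:gap} says that
\[
 \Hom(A,B)=0\qquad\text{if }\psi<\phi+1.
\]
Together with $\Hom(\B,\A)=0$, this gives $\Hom(\cP_0(\phi),\cP_0(\psi))=0$ for
$\phi>\psi$.

Every $E$ has a filtration whose factors are the HN factors of $E_\B$ followed by
those of $E_\A$. Suppose that a factor $B\in\B\cap\cP_0(\psi)$ is immediately
followed by a factor $A\in\A\cap\cP_0(\phi)$ with $\psi<\phi$. Then
$\Hom(A,B[1])=0$, so their extension splits and we may exchange them. Finitely
many such exchanges merge the two decreasing lists into a nonincreasing one.
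Combining factors of equal phase gives an HN filtration for $\cP_0$.

\emph{Step 2: deforming $Z_0$ to $Z_1$.}
Let $E\in\cP_0(\phi)$, and put $x=|Z_\A(E_\A)|$ and $y=|Z_\B(E_\B)|$. Then
\[
 Z_0(E)=(x+y)e^{\pi\ii\phi},\qquad
 Z_1(E)=\bigl(xe^{\pi\ii\epsilon}+ye^{-\pi\ii\epsilon}\bigr)e^{\pi\ii\phi}.
\]
Fix a Euclidean norm on $K_0(\D)_\R=K_0(\A)_\R\oplus K_0(\B)_\R$. The support
properties of $\sigma_\A$ and $\sigma_\B$ give a constant $C$ with
$\|E\|\leq C(x+y)$. Hence $(\cP_0,Z_0)$ is a stability condition, and the
quadratic form
\[
 Q(v)=C^2\operatorname{Re}\bigl(Z_1(v)\overline{Z_0(v)}\bigr)
      -\cos(\pi\epsilon)\|v\|^2
\]
satisfies $Q(E)=\cos(\pi\epsilon)\bigl(C^2(x+y)^2-\|E\|^2\bigr)\geq0$.

Put $Z_t=(1-t)Z_0+tZ_1$ for $0\leq t\leq1$. If $Z_t(v)=0$, then one of $Z_0(v)$
and $Z_1(v)$ is a nonpositive real multiple of the other, so
$Q(v)\leq-\cos(\pi\epsilon)\|v\|^2$. Theorem~\ref{thm:deformation} therefore
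gives a path $\sigma_t=(\cP_t,Z_t)$ of stability conditions with support on
$K_0(\D)$.

\emph{Step 3: $\sigma_1$ extends $\sigma_\A$ and $\sigma_\B$.}
Write $1-t+te^{\pi\ii\epsilon}=\rho_te^{\pi\ii\theta_t}$ with $\rho_t>0$ and
$0\leq\theta_t\leq\epsilon$. Then $Z_t=\rho_te^{\pi\ii\theta_t}Z_0$ on $\A$ and
$Z_t=\rho_te^{-\pi\ii\theta_t}Z_0$ on $\B$. We claim that
$\dist(\cP_0,\cP_t)\leq1/2$ implies
\begin{equation}\label{eq:rotation}
 \A\cap\cP_0(\phi-\theta_t)\subset\cP_t(\phi),\qquad
 \B\cap\cP_0(\phi+\theta_t)\subset\cP_t(\phi)
 \qquad\text{for all }\phi.
\end{equation}
Indeed, the functor $E\mapsto E_\B$ has kernel $\A$. It sends
$\cP_t(\phi)\subset\cP_0([\phi-\frac12,\phi+\frac12])$ into
$\cP_\B([\phi-\epsilon-\frac12,\phi-\epsilon+\frac12])$. The slicing
$\cP'(\phi)=\A\cap\cP_0(\phi-\theta_t)$ and the charge $Z_t$ form a
pre-stability condition on $\A$. Lemma~\ref{lem:kernel} applies with
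$\eta=\frac12+\epsilon$ and gives the first inclusion. The second follows in the
same way from the functor $E\mapsto E_\A$.

The inclusions \eqref{eq:rotation} in turn give
$\cP_0(\phi)\subset\cP_t([\phi-\epsilon,\phi+\epsilon])$, that is,
$\dist(\cP_0,\cP_t)\leq\epsilon$. So the continuous function
$t\mapsto\dist(\cP_0,\cP_t)$ starts at zero and takes no value in
$(\epsilon,\frac12]$. It is therefore at most $\epsilon$ on $[0,1]$. In
particular \eqref{eq:rotation} holds at $t=1$. Since $\theta_1=\epsilon$, this
says that $\sigma_1$ extends $\sigma_\A$ and $\sigma_\B$.

\emph{Step 4: uniqueness and phase bounds.}
Any common extension $(\cP,Z)$ has $Z=Z_1$ and
$\cP_0(\phi)\subset\cP([\phi-\epsilon,\phi+\epsilon])$, so
$\dist(\cP_0,\cP)\leq\epsilon$. Two extensions are thus at distance at most
$2\epsilon<1$, and they coincide by Lemma~\ref{lem:distance}. Finally,
projecting the inclusion $\cP(\phi)\subset\cP_0([\phi-\epsilon,\phi+\epsilon])$
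to $\A$ and to $\B$ gives \eqref{eq:components}.
\end{proof}

\section{Gepner-type stability for Fermat polynomials}\label{sec:fermat}

We now apply Theorem~\ref{thm:gluing} to the categories $\D_N$. Put
$\zeta=e^{2\pi\ii/d}$.

\begin{theorem}\label{thm:fermat}
For every $N\geq0$, the category $\D_N$ is proper and has a full exceptional
collection. It carries a stability condition $(\cP,Z)$ with support on
$K_0(\D_N)$ and with mass-Hom bounds, such that
\begin{equation}\label{eq:fermat-gepner}
 \cP(\phi)(e_i)=\cP\Bigl(\phi+\frac2d\Bigr),\qquad
 Z\bigl(E(e_i)\bigr)=\zeta Z(E)\qquad(1\leq i\leq N).
\end{equation}
\end{theorem}

The proof is by induction on $N$. For $N=0$, let vector spaces be semistable of
phase zero, with charge equal to the dimension. For the rest of the section let
$N\geq1$, and assume that the theorem holds for $\D_{N-1}$, with stability
condition $(\cP',Z')$.

Write $u=u_N$. For integers $a\leq b\leq a+d$, consider the factorization
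\[
 M_{a,b}=\Bigl(\C[u](a)\xrightarrow{u^{b-a}}\C[u](b)
               \xrightarrow{u^{a+d-b}}\C[u](a+d)\Bigr)
\]
of $u^d$. It is a zero object if $b=a$ or $b=a+d$. Otherwise we call it
\emph{basic} of \emph{level} $a+b$. These are the objects studied in
\cite{Takahashi}. We have $M_{a,b}(1)=M_{a+1,b+1}$ and
$M_{a,b}[1]\simeq M_{b,a+d}$. Thus $(1)$ raises the level by $2$, and $[1]$
raises it by $d$.

For $a\leq a'$ and $b\leq b'$, the pair $\iota=(u^{a'-a},u^{b'-b})$ is a morphism
$M_{a,b}\to M_{a',b'}$. If $M_{a,b}$ is basic, the sequence
\begin{equation}\label{eq:mesh}
 M_{a,b}\xrightarrow{(\iota,\iota)}M_{a+1,b}\oplus M_{a,b+1}
 \xrightarrow{(\iota,-\iota)}M_{a+1,b+1}
\end{equation}
is split short exact on the underlying modules. It therefore gives an exact
triangle.

Let $\T_k\subset\D_N$ be the full subcategory of finite direct sums of objects
$A\boxtimes M$, where $A\in\D_{N-1}$ and $M$ is basic of level $k$.

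\begin{lemma}\label{lem:levels}
Let $k\in\Z$.
\begin{enumerate}
\item The category $\T_k$ is the orthogonal direct sum of copies
$\D_{N-1}\boxtimes M$ of $\D_{N-1}$, one for each basic $M$ of level $k$.
\item If $M$ and $M'$ are basic of levels $k-1$ and $k$, then $\Hom^*(M,M')$ is
concentrated in degree zero.
\item The category $\D_N$ is proper, has a full exceptional collection, and
decomposes as $\D_N=\langle\T_{k-1},\T_k\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For degree reasons, a nonzero map of factorizations $M_{a,b}\to M_{a',b'}$ exists
only if $a\leq a'$ and $b\leq b'$, and it is then a multiple of $\iota$. It is
null-homotopic exactly when $b\leq a'$ or $a+d\leq b'$. Hence
\[
 \Hom(M_{a,b},M_{a',b'})=
 \begin{cases}
  \C,&a\leq a'<b\leq b'<a+d,\\
  0,&\text{otherwise}.
 \end{cases}
\]
So a nonzero morphism between basic objects raises the level by an integer in
$[0,d-2]$, and it preserves the level only if it is a scalar endomorphism.
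Recall that $[1]$ raises the level by $d$. It follows that the basic objects of
level $k$ are exceptional and mutually orthogonal. It also follows that there are
no morphisms of any degree from level $k$ to level $k-1$, and that (2) holds. By
\eqref{eq:kunneth}, we obtain (1) and $\Hom(\T_k,\T_{k-1})=0$.

Let $\D'$ be the triangulated subcategory generated by $\T_{k-1}$ and $\T_k$. By
\eqref{eq:kunneth} and induction, it is proper and is generated by an
exceptional collection. The triangles \eqref{eq:mesh} relate any three
consecutive levels, so $\D'$ contains every $\T_j$. In particular it contains all
twists of \eqref{eq:koszul}. By Lemma~\ref{lem:residue-field}, its thick closure
is $\D_N$, which is therefore proper. An exceptional collection in a proper
category generates an admissible, hence thick, subcategory. So $\D'=\D_N$.
\end{proof}

Put
\[
 z_{a,b}=\frac{\zeta^b-\zeta^a}{2\ii}
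 =\sin\Bigl(\frac{\pi(b-a)}d\Bigr)e^{\pi\ii(a+b)/d}.
\]
The sine is positive if $M_{a,b}$ is basic and vanishes if $M_{a,b}$ is a zero
object. By Lemma~\ref{lem:levels}(1), the formulas
\begin{equation}\label{eq:sigma-k}
 \cP_k(\phi)=\bigoplus_{M\text{ basic of level }k}
   \cP'\Bigl(\phi-\frac kd\Bigr)\boxtimes M,\qquad
 Z_k(A\boxtimes M_{a,b})=z_{a,b}\,Z'(A)
\end{equation}
define a stability condition $\sigma_k$ on $\T_k$. It is a finite direct sum of
rotated and rescaled copies of $(\cP',Z')$. So it has support on $K_0(\T_k)$ and
mass-Hom bounds.

\begin{lemma}\label{lem:all-levels}
Exactly one pre-stability condition on $\D_N$ extends all the $\sigma_k$. It has
support on $K_0(\D_N)$, and it satisfies \eqref{eq:components} with
$\delta=1/d$ for each decomposition $\langle\T_{k-1},\T_k\rangle$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be basic of levels $k-1$ and $k$. By Lemma~\ref{lem:levels}(2),
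\[
 \Hom(A\boxtimes M,A'\boxtimes M')=\Hom(A,A')\otimes\Hom(M,M').
\]
Hence $\sigma_{k-1}$ and $\sigma_k$ satisfy \eqref{eq:gap} with $\delta=1/d$.
Let $\sigma^k=(\cP,Z)$ be their common extension, given by
Theorem~\ref{thm:gluing}. It suffices to show that $\sigma^k$ also extends
$\sigma_{k+1}$, because uniqueness then gives $\sigma^k=\sigma^{k+1}$ for all
$k$.

Let $f\colon\D_N\to\T_k$ be the projection for the decomposition
$\langle\T_k,\T_{k+1}\rangle$. It is left adjoint to the inclusion of $\T_k$, and
its kernel is $\T_{k+1}$. We check the hypotheses of Lemma~\ref{lem:kernel} using
the triangles
\begin{equation}\label{eq:mesh-A}
 A\boxtimes M_{a,b}\longrightarrow A\boxtimes(M_{a+1,b}\oplus M_{a,b+1})
 \longrightarrow A\boxtimes M_{a+1,b+1},
\end{equation}
where $M_{a,b}$ is basic of level $k-1$. Their terms lie in $\T_{k-1}$, $\T_k$
and $\T_{k+1}$, respectively.

First, $z_{a+1,b+1}=z_{a+1,b}+z_{a,b+1}-z_{a,b}$, so $Z=Z_{k+1}$ on $\T_{k+1}$.

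Second, if the last term of \eqref{eq:mesh-A} lies in $\cP_{k+1}(\phi)$, then the
first lies in $\cP(\phi-\frac2d)$ and the middle one in $\cP(\phi-\frac1d)$.
Therefore
\[
 \cP_{k+1}(\phi)\subset\cP\bigl([\phi-\tfrac1d,\phi+1-\tfrac2d]\bigr),
\]
and we may take $\eta=1-\frac1d$.

Third, let $E\in\cP(\phi)$. For $B\in\cP_k(<\phi)$ we have
$\Hom(fE,B)=\Hom(E,B)=0$, so $fE\in\cP_k(\geq\phi)$. By \eqref{eq:components},
$E$ is an extension of an object of $\cP_{k-1}(\leq\phi+1-\frac1d)$ by an object
of $\cP_k(\leq\phi)$. The functor $f$ is the identity on $\T_k$. It sends the
first term of \eqref{eq:mesh-A} to the middle one, so it maps $\cP_{k-1}(\psi)$
into $\cP_k(\psi+\frac1d)$. Hence $fE\in\cP_k([\phi,\phi+1])$.

Lemma~\ref{lem:kernel} now shows that $\sigma^k$ extends $\sigma_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fermat}]
The first assertion is Lemma~\ref{lem:levels}(3). Let $\sigma=(\cP,Z)$ be the
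stability condition of Lemma~\ref{lem:all-levels}.

Let $\Phi$ be the twist $(e_i)$. It maps $\T_k$ onto $\T_k$ if $i<N$, and onto
$\T_{k+2}$ if $i=N$. In both cases it raises the phases in \eqref{eq:sigma-k} by
$2/d$ and multiplies the charges by $\zeta$. For $i<N$ this is the induction
hypothesis. For $i=N$ it holds because the level rises by two and
$z_{a+1,b+1}=\zeta z_{a,b}$. So the pre-stability condition with slicing
$\phi\mapsto\Phi(\cP(\phi-\frac2d))$ and charge $\zeta Z\circ\Phi^{-1}$ extends
every $\sigma_k$. By uniqueness it equals $\sigma$, which proves
\eqref{eq:fermat-gepner}.

For the mass-Hom bounds, fix $k$. Let $E$ be $\sigma$-semistable, and let $E_k$
be its component in $\T_k$ for the decomposition $\langle\T_{k-1},\T_k\rangle$.
By \eqref{eq:components}, the HN phases of $E_k$ lie in an interval of length
$1-\frac1d$. Projecting the charges of its HN factors to the middle ray gives the
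first inequality in
\[
 \sin\Bigl(\frac{\pi}{2d}\Bigr)m_{\sigma_k}(E_k)\leq|Z_k(E_k)|\leq C|Z(E)|.
\]
The second holds with $C$ independent of $E$ by the support property, since
$Z_k(E_k)$ is a linear function of the class of $E$. For $B\in\T_k$ we conclude
that
\[
 h(B,E)=h(B,E_k)\leq C_Bm_{\sigma_k}(E_k)\leq C_B'|Z(E)|.
\]
The categories $\T_k$ generate $\D_N$, so Remark~\ref{rem:mass-hom} completes the
induction.
\end{proof}

\section{Fano hypersurfaces}\label{sec:hypersurfaces}

It remains to combine Theorem~\ref{thm:fermat} with
Proposition~\ref{prop:inducing}. As in \cite{Wu,ALT}, full numerical support is
deduced from the mass-Hom bounds by the argument of \cite{Cheng}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W\in\C[x_0,\ldots,x_{n+1}]$ be the equation of $X$, and put
$S=\C[x_0,\ldots,x_{n+1}]/(W)$. By \eqref{eq:cokernel} and
Theorem~\ref{thm:orlov}, we may replace $\Ku(X)$ by $\cC=\Dsg^\Z(S)$ and $R_X$ by
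the twist $(1)$. The category $\cC$ is proper and saturated. It is nonzero
because $S$ is not regular.

\emph{Step 1: a linear section of a Fermat hypersurface.}
The $d$-th powers of linear forms span the forms of degree $d$, and every complex
number is a $d$-th power. Hence $W=\ell_1^d+\cdots+\ell_N^d$ for some linear
forms $\ell_i$. They span all linear forms, since a common zero in $\PP^{n+1}$
would be a singular point of $X$. Put $R=\C[u_1,\ldots,u_N]/(F_N)$. The
substitution $u_i\mapsto\ell_i$ identifies
\[
 S=R/(q_1,\ldots,q_r),
\]
where the linear forms $q_j$ are a basis of the linear relations among the
$\ell_i$. Since $W\neq0$, the homogeneous sequence $q_1,\ldots,q_r,F_N$ is
regular in $\C[u_1,\ldots,u_N]$, and it stays regular when reordered. So the
Koszul complex $K$ of $q_1,\ldots,q_r$ over $R$ is a finite free resolution of
$S$.

\emph{Step 2: the adjoint pair.}
Write $L=L_N$. For an $L$-graded $R$-module $E$, let $g_*E$ be the same module
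with the $\Z$-grading induced by $g\colon L\to\Z$. For a $\Z$-graded $R$-module
$G$, let $g^*G$ be the $L$-graded module with $(g^*G)_l=G_{g(l)}$. These functors
are exact, $g_*$ is left adjoint to $g^*$, and
\begin{equation}\label{eq:regrading}
 g^*\bigl((g_*E)(j)\bigr)=\bigoplus_{g(l)=j}E(l).
\end{equation}
The sum is finite. So both functors preserve free modules of finite rank, and
hence finitely generated modules. By Step~1, the adjoint functors
\[
 U(E)=S\otimes_R^{\mathbf L}g_*E,\qquad V(G)=g^*(G|_R)
\]
preserve bounded complexes and perfect complexes. Together with their unit and
counit, they descend to an adjoint pair between $\D_N\simeq\Dsg^L(R)$ and $\cC$.

The $q_j$ act by zero on the residue field, so $\C(g(l))$ is a direct summand of
$U(\C(l))$. Indeed, $S\otimes_R^{\mathbf L}\C$ is computed by the Koszul
factorization of $W=\sum\ell_i\cdot\ell_i^{d-1}$, and the splitting can be seen
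there as follows. After a linear change of the $u_i$, this factorization is the
tensor product of a Koszul factorization of the residue field of $S$ with $r$
factorizations of zero of the form $(0,w_j)$, where the $w_j$ are forms of degree
$d-1$. Tensoring with $(0,w_j)$ takes the cone of multiplication by $w_j$, up to
twist and shift, and $w_j$ acts by zero on the residue field. So the product is a
direct sum of twists and shifts of the residue field of $S$. By
Lemma~\ref{lem:residue-field}, $U(\D_N)$ classically generates $\cC$.

\emph{Step 3: the stability condition.}
Let $\sigma=(\cP,Z)$ be given by Theorem~\ref{thm:fermat}, and let
$E\in\cP(\phi)$. We have $VU(E)=g^*(K\otimes_Rg_*E)$, and the term of $K$ in
degree $-j$ is a sum of copies of $R(-j)$. By \eqref{eq:regrading}, $VU(E)$ is an
iterated extension of objects
\[
 E(l)[j],\qquad g(l)=-j,\quad 0\leq j\leq r.
\]
By \eqref{eq:fermat-gepner}, such an object is semistable of phase
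$\phi+j(1-\frac2d)\geq\phi$. This verifies \eqref{eq:monad}.
Proposition~\ref{prop:inducing} gives a pre-stability condition $\sigma_X$ on
$\cC$ with mass-Hom bounds, where
\[
 \cP_X(\phi)=\{G\mid VG\in\cP(\phi)\},\qquad Z_X=Z\circ V.
\]
Since $V(G(1))=V(G)(e_1)$, the Gepner equations follow from
\eqref{eq:fermat-gepner}.

\emph{Step 4: numerical support.}
The category $\D_N$ has a full exceptional collection, so its Euler form is
unimodular. Thus $Z=\sum_i\lambda_i\chi(B_i,-)$ for some $B_i\in\D_N$ and
$\lambda_i\in\C$. By adjunction, $Z_X=\sum_i\lambda_i\chi(UB_i,-)$, so $Z_X$
factors through $\Knum(\cC)$.

By Riemann--Roch on $X$, the functionals $\chi(A,-)$ on $K_0(\cC)$ span a
finite-dimensional $\mathbb Q$-vector space. Choose $A_1,\ldots,A_m$ whose
functionals span it. They embed $\Knum(\cC)$ in $\Z^m$, so
$\|v\|=\sum_i|\chi(A_i,v)|$ is a norm on $\Knum(\cC)_\R$. For semistable $G$,
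\[
 \|G\|\leq\sum_ih(A_i,G)\leq\Bigl(\sum_iC_{A_i}\Bigr)|Z_X(G)|.
\]
This is the support property on $\Knum(\cC)$.

\emph{Step 5: global dimension.}
By Theorem~\ref{thm:orlov} and Step~3, the Serre functor $\mathbb S$ maps
$\cP_X(\phi)$ onto $\cP_X(\phi+s)$, where
\[
 s=\frac{2(d-n-2)}d+n=\frac{(n+2)(d-2)}d.
\]
For $G\in\cP_X(\phi)$ and $G'\in\cP_X(\psi)$, the space
$\Hom(G,G')=\Hom(G',\mathbb SG)^\vee$ vanishes if $\psi>\phi+s$. It is nonzero if
$G\neq0$ and $G'=\mathbb SG$. Hence $\gldim(\sigma_X)=s$.
\end{proof}

\begin{remark}
The Fano hypothesis entered only through the identification of $\cC$ with an
admissible subcategory of $\Db(X)$. If $d=n+2$, Orlov's theorem gives
$\cC\simeq\Db(X)$, and the same proof applies. This recovers the existence of
Gepner stability conditions on smooth Calabi--Yau hypersurfaces \cite{ALT},
including quintic threefolds \cite{OpenAI}.
\end{remark}

\end{document}
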